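# The relativistic Schrödinger inverse problem with no Neumann data, or with Neumann data on a small set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan and Vashisth recovered time-dependent vector and scalar potentials in a wave equation from the final value of the solution and Neumann data on about half of the boundary, using all initial and Dirichlet inputs. We show that the Neumann data can be discarded entirely, under weaker hypotheses. For smooth coefficients we show that one can instead discard the Dirichlet inputs and shrink the observation set. When the boundary is strictly convex, any nonempty open set suffices. This second result holds on Riemannian manifolds with trapped geodesics and conjugate points. It requires neither analyticity in time nor knowledge of the scalar potential near the boundary.

## 1. Introduction

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. The main example is the closure of a bounded domain $\Omega\subset\mathbb R^n$. Put $Q=(0,T)\times M^\circ$ and $\Sigma=(0,T)\times\partial M$.

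We write $\langle\cdot,\cdot\rangle$ for the complex bilinear product given by $dt^2-g$. The symbols $d$, grad and div refer to space-time, while $\nabla$ and $\Delta$ refer to $M$. For a complex one-form $\mathcal A=A_0\,dt+\sum A_j\,dx^j$ and a complex function $q$, set
$$P_{\mathcal A,q}u=\Box u+2\langle\mathcal A,du\rangle+\big(\operatorname{div}\mathcal A+\langle\mathcal A,\mathcal A\rangle+q\big)u,\qquad \Box=\partial_t^2-\Delta .$$
In the Euclidean case this is $(\partial_t+A_0)^2-\sum_j(\partial_j+A_j)^2+q$. Its transpose is $P_{-\mathcal A,q}$, and $P_{\mathcal A+d\Phi,q}=e^{-\Phi}P_{\mathcal A,q}e^{\Phi}$. For two pairs of coefficients we write
$$P_j=P_{\mathcal A^{(j)},q_j},\qquad \mathcal A=\mathcal A^{(2)}-\mathcal A^{(1)},\qquad q=q_2-q_1 .$$

### Known results

Krishnan and Vashisth [11] consider a simply connected $C^2$ domain with $n\ge3$, $T>\operatorname{diam}\Omega$, real $\mathcal A^{(j)}\in C_c^\infty(Q)$ and $q_j\in L^\infty(Q)$. They prescribe all initial and Dirichlet data. They measure $u(T)$, and also $\partial_\nu u$ on a neighbourhood of a face $\{\nu\cdot\omega_0\le0\}$. They obtain uniqueness up to gauge.

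Kian [7] had treated damping terms. For zero vector potential, Kian [8] and Hu–Kian [6] also restrict the inputs, still measuring on about half of the boundary. Stability for the data of [11] is due to Senapati [16], and for systems to Kumar–Kumar–Sarkar [12]. The results I know with an arbitrary observation set require analyticity in time, as in Eskin [3], or a potential known near the boundary, as in [2].

On manifolds, uniqueness for non-analytic coefficients is known under global geometric assumptions:

- simplicity [9];
- injectivity of a geodesic ray transform [4, 15];
- curvature bounds [1];
- a smooth foliation by null cones (Filippas–Oksanen [5]).

The papers [1, 5] allow time-dependent metrics, which we do not consider.

### New results

Let $\mathcal E=C([0,T];H_0^1)\cap C^1([0,T];L^2)$.

**Theorem 1 (no Neumann data).** *Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a bounded Lipschitz domain and let $T>0$. Let $\mathcal A^{(j)}\in W^{1,\infty}(Q)$ and $q_j\in L^\infty(Q)$. For $F\in C^\infty(\mathbb R^{1+n})$ and $\psi\in L^2(\Omega)$, let $u_j\in F+\mathcal E$ solve*
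$$P_ju_j=0,\qquad u_j(0)=F(0),\qquad(\partial_t+A_0^{(j)})u_j(0)=\psi .$$
*Then $u_1(T)=u_2(T)$ for all $(F,\psi)$ if and only if $q=0$ and $\mathcal A=d\Phi$ for some $\Phi\in W^{2,\infty}(Q)$ vanishing on $\partial Q$.*

If $\mathcal A^{(j)}\in C_c^\infty(Q)$, then $\Phi\in C_c^\infty(Q)$. So Theorem 1 contains the main theorem of [11], without using its Neumann measurements.

For the second theorem, let $(M,g)$ be smooth and let $\Gamma\subset\partial M$ be open. A point $x\in M$ is **visible from $\Gamma$** if $x\in\Gamma$, or if there is a unit speed geodesic $\gamma:[0,\ell]\to M$ from a point of $\Gamma$ to $x$ such that:

- **(V1)** $\gamma((0,\ell))\subset M^\circ$, and $\gamma$ is transversal to $\partial M$ at each endpoint lying on $\partial M$;
- **(V2)** $\gamma$ is the unique shortest path in $M$ between its endpoints, and it has no pair of conjugate points.

Condition (V2) is automatic in Euclidean domains.

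**Theorem 2 (no Dirichlet inputs).** *Suppose every point of $M$ is visible from $\Gamma$. Let $\mathcal A^{(j)},q_j$ be smooth on $\overline Q$, with $\mathcal A=0$ near $[0,T]\times(\partial M\setminus\Gamma)$. Let $u_j\in\mathcal E$ solve*
$$P_ju_j=0,\qquad u_j(0)=\phi,\qquad(\partial_t+A_0^{(j)})u_j(0)=\psi .$$
*Assume that $\partial_\nu u_1=\partial_\nu u_2$ on $(0,T)\times\Gamma$ for all $(\phi,\psi)\in H_0^1\times L^2$. Put $\Phi(t,x)=\int_0^tA_0(\tau,x)\,d\tau$.*

*(a) If also $u_1(T)=u_2(T)$ for all $(\phi,\psi)$, then $q=0$ and $\mathcal A=d\Phi$ in $Q$, and $\Phi|_{\partial Q}=0$.*

*(b) Without final measurements, if $T>\operatorname{diam}M$, then $q=0$, $\mathcal A=d\Phi$ and $\Phi|_\Sigma=0$ for $0\le t\le T-\operatorname{diam}M$.*

**Proposition 3.** *Every point is visible from $\Gamma$ in each of the following cases.*

1. *$M=\overline\Omega$ and $\Gamma\supset\{\nu\cdot\omega_0\le0\}$, as in [11].*
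2. *$M=\overline\Omega$ and $\Gamma$ is any neighbourhood of a certain finite set depending only on $\Omega$.*
3. *$\partial M$ has positive definite second fundamental form and $\Gamma$ is any nonempty open set.*
4. *$(M,g)$ is arbitrary and $\Gamma=\partial M$.*

There is also a consequence that uses only lateral data, on sets that may be disjoint.

**Corollary 4.** *Let $M$, $\Gamma$ and the coefficients be as in the first two sentences of Theorem 2, and suppose the coefficients extend smoothly by zero to $t<0$. Let $\Gamma_{\rm in}\subset\partial M$ be any nonempty open set, and let $T_0>2\operatorname{diam}M$ and $T>\operatorname{diam}M$. Suppose the Dirichlet-to-Neumann maps from $C_c^\infty((-T_0,0)\times\Gamma_{\rm in})$ to $L^2((0,T)\times\Gamma)$, with zero Cauchy data at $t=-T_0$, agree. Then the conclusion of Theorem 2(b) holds.*

The hypothesis on $\mathcal A$ in Theorem 2 is weaker than the compact support assumed in [11], and is void when $\Gamma=\partial M$. I do not know whether it, or visibility, can be removed.

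**Methods.** Theorem 1 uses geometric optics with mollified amplitudes, a standard device (cf. [7]), arranged so that no reflected ray has to be followed.

Theorem 2 uses no ray transform. It builds on two ideas of Krishnan, Rakesh and Senapati [10], who adapted the Bukhgeim–Klibanov method. One is to estimate the energy behind a delayed wave front and integrate over the delay; see also [5]. The other is to choose a gauge by solving a wave equation. They note that their method does not cover a forward problem posed in a bounded domain. We localize the argument to small cones at first-arrival fronts, and we treat reflection by a new sharp estimate, Lemma 9.

## 2. Standard facts

We use the following facts about $P=P_{\mathcal A,q}$; see [13].

**(F1)** Cauchy data in $H^1_0\times L^2$ at any time $t_0$ and a source in $L^2(Q)$ determine a unique solution in $\mathcal E$, which depends continuously on them.

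**(F2)** If $u,v\in\mathcal E$ and $Pu,P^tv\in L^2(Q)$, then
$$\int_Q(vPu-uP^tv)=\Big[\int_M v(\partial_t+A_0)u-u(\partial_t-A_0)v\Big]_{0}^{T}.$$
Duality with (F1) for $P^t$ therefore gives
$$\sup_t\big(\|u\|_{L^2}+\|u_t\|_{H^{-1}}\big)\le C\big(\|u(t_0)\|_{L^2}+\|u_t(t_0)\|_{H^{-1}}+\|Pu\|_{L^2H^{-1}}\big).\tag{1}$$

**(F3)** In the smooth setting, $\partial_\nu u\in L^2(\Sigma)$ depends continuously on the data. Smooth data and sources vanishing near $\{t_0\}\times\partial M$ give smooth solutions, with smooth dependence on parameters.

**(F4)** Let $r$ be 1-Lipschitz on $M$. If the source and the initial data vanish in $\{t-r<s\}$, so does the forward solution.

## 3. Proof of Theorem 1

If $\Phi$ is as stated and $q=0$, then $u_1=e^\Phi u_2$, and the final values agree.

Conversely, assume that they agree. Write $u=u_2$, and apply (F2) to $u_1-u_2$. For every $v\in\mathcal E$ with $P_1^tv=0$ and $v(T)=0$, we get
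$$\int_Q\big(2\langle\mathcal A,du\rangle+cu\big)v=-\int_\Omega (A_0uv)|_{t=0}.\tag{2}$$
Here $c\in L^\infty(Q)$, and $c=q$ if $\mathcal A=0$.

### Step 1. Amplitudes

Fix $\omega\in S^{n-1}$, and put $\varphi=t-x\cdot\omega$ and $L=\partial_t+\omega\cdot\nabla$. Call $y\in\mathbb R^n$ *good* if the line $y+\mathbb R\omega$ meets $\partial\Omega$ in finitely many points, and crosses between $\Omega$ and $\mathbb R^n\setminus\overline\Omega$ at each of them. Almost every $y$ is good, by the area formula for the projection of $\partial\Omega$ to $\omega^\perp$.

Fix a good $y$. Let $(t_-,t_+)$ be a component of $\{t\in(0,T):y+t\omega\in\Omega\}$, with midpoint $t_*$. For small $\kappa>0$ put $J=[t_-+\kappa,t_+-\kappa]$. Choose $\theta\in C_c^\infty((t_--\kappa,t_++\kappa);[0,1])$ equal to $1$ near $[t_-,t_+]$. For small $\delta$, the tube $|x-t\omega-y|\le2\delta$ lies in $Q$ over $J$ and misses $\overline Q$ over $\operatorname{supp}\theta'$.

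Let $\chi(x)=\delta^{-n/2}\chi_0((x-y)/\delta)$, where $\chi_0$ is real, smooth, supported in the unit ball and of $L^2$ norm one. Extend $\mathcal A^{(j)}$ to Lipschitz forms on $\mathbb R^{1+n}$, and set
$$a_j=\theta(t)\chi(x-t\omega)\exp\Big((-1)^{j+1}\int_{t_*}^t\mathcal A^{(j)}(L)(\tau,x+(\tau-t)\omega)\,d\tau\Big).$$
Near $\overline Q$ we have $La_2=-\mathcal A^{(2)}(L)a_2$ and $La_1=\mathcal A^{(1)}(L)a_1$.

Let $a_j^\lambda$ be the mollification of $a_j$ at scale $\lambda^{-1/3}$. Its $C^k$ norm is $O(\lambda^{(k-1)/3})$ for $k\geq1$. Below, $\lambda\to\infty$ with $\kappa$ and $\delta$ fixed.

### Step 2. Solutions

Since $La_2$ is Lipschitz near $\overline Q$, we have $(L+\mathcal A^{(2)}(L))a_2^\lambda\to0$ in $H^1(Q)$. Hence $F=e^{i\lambda\varphi}a_2^\lambda$ satisfies
$$P_2F=e^{i\lambda\varphi}\big(2i\lambda(L+\mathcal A^{(2)}(L))a_2^\lambda+P_2a_2^\lambda\big)=e^{i\lambda\varphi}(f_\lambda+f'_\lambda),$$
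where $\|f_\lambda\|_{H^1(Q)}=o(\lambda)$ and the zeroth-order term $f_\lambda'$ converges in $L^2(Q)$.

Integration by parts gives $\|e^{i\lambda\varphi}f\|_{L^2H^{-1}}\le C\lambda^{-1}\|f\|_{H^1(Q)}$. By density, the left side tends to zero for each fixed $f\in L^2$. So $P_2F$ is $o(\lambda)$ in $L^2$ and $o(1)$ in $L^2H^{-1}$. By (F1) and (1), the solution $u\in F+\mathcal E$ with the initial Cauchy data of $F$ satisfies
$$u=e^{i\lambda\varphi}a_2+o(1),\qquad du=i\lambda e^{i\lambda\varphi}a_2\,d\varphi+o(\lambda)\qquad\text{in }L^2(Q).\tag{3}$$

Let $v^+\in\mathcal E$ solve $P_1^tv^+=0$ with the Cauchy data of $e^{-i\lambda\varphi}a_1^\lambda$ at $t_*$. The same argument gives
$$v^+=e^{-i\lambda\varphi}a_1+o(1)\quad\text{in }L^2(J\times\Omega).\tag{4}$$
Let $v^-\in\mathcal E$ solve the same equation with data $(-v^+(T),\partial_tv^+(T))$ at $T$. Then $v=v^++v^-$ is allowed in (2).

At $t_*$ we have $\partial_tv^+=-\omega\cdot\nabla v^++e^{-i\lambda\varphi}La_1^\lambda$. Thus (1) gives
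$$\limsup_{\lambda\to\infty}\ \sup_t\|v^\pm(t)\|_{L^2}\le C_0,\tag{5}$$
with $C_0$ independent of $\kappa$ and $\delta$.

### Step 3. The wave $v^-$ does not contribute

We claim that
$$\int_Qe^{i\lambda\varphi}m\,v^-\to0\qquad\text{for every }m\in L^2(Q).\tag{6}$$
By (5) we may assume $m\in C_c^\infty(Q)$. Let $\Box+V$ be $P_1^t$ with its zeroth-order term deleted, and define $\tilde v^\pm$ like $v^\pm$ using this operator. By (F1) and (5), $v^\pm-\tilde v^\pm=O(1)$ and $\tilde v^\pm=O(\lambda)$ in $\mathcal E$. One integration by parts shows that it suffices to prove (6) for $\tilde v^-$.

Since $V$ is Lipschitz, we may differentiate the equation in $t$. The functions $Y^\pm=(\partial_t\pm i\lambda)\tilde v^\pm$ solve the Dirichlet problems
$$(\Box+V)Y^\pm=-(\partial_tV)\tilde v^\pm=O(\lambda)\quad\text{in }L^2(Q).$$
At $t_*$, the function $Y^+=e^{-i\lambda\varphi}\partial_ta_1^\lambda$ is $O(\lambda)$ in $H_0^1$. Also $\partial_tY^+=(\Delta+i\lambda\partial_t-V)\tilde v^+$ is $O(\lambda)$ in $L^2$ there, because the $\lambda^2$ terms cancel. Hence $Y^+=O(\lambda)$ in $\mathcal E$. At time $T$,
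$$Y^-=Y^+,\qquad\partial_tY^-=-\partial_tY^+-V\tilde v^+-V\tilde v^-.$$
So $Y^-=O(\lambda)$ in $\mathcal E$ as well. Integrating by parts,
$$\int_Qe^{i\lambda\varphi}(2i\lambda m+\partial_tm)\tilde v^-=-\int_Qe^{i\lambda\varphi}mY^-=O(1).$$
This proves (6).

### Step 4. Conclusion

By (4)–(6), every $m\in L^\infty(Q)$ satisfies
$$\limsup_{\lambda\to\infty}\Big|\int_Qe^{i\lambda\varphi}m\,a_2v-\int_{J\times\Omega}m\,a_1a_2\Big|\le C\kappa\|m\|_\infty,\tag{7}$$
with $C$ independent of $\kappa$ and $\delta$. Divide (2) by $\lambda$, and use (3) and (7) with $m=\mathcal A(L)$. Letting $\delta\to0$ and then $\kappa\to0$ gives, along the segment $(t,y+t\omega)$,
$$\int_{t_-}^{t_+}\mathcal A(L)\exp\Big(-\int_{t_*}^t\mathcal A(L)\Big)dt=0 .$$
Hence $\int_{t_-}^{t_+}\mathcal A(L)\,dt\in2\pi i\mathbb Z$.

Now fix a chord of $\Omega$ on a good line, and translate the light segment above it in time. The integral of $1_Q\mathcal A(L)$ over the segment is continuous in the translation and vanishes for large translations. It is therefore always zero.

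Thus $B=1_Q\mathcal A$ satisfies $\int B(L)(t,y+t\omega)\,dt=0$ for all $\omega$ and almost every $y$. So $\widehat B(\zeta)$ annihilates each vector $(1,\omega)\in\ker\zeta$. If $\zeta=(\tau,\xi)$ and $|\tau|<|\xi|$, these vectors span $\ker\zeta$, because $n\ge2$. Hence $\zeta\wedge\widehat B(\zeta)=0$ on an open set, and everywhere by analyticity.

It follows that $B=d\Phi$ for a Lipschitz function $\Phi$ on $\mathbb R^{1+n}$ that vanishes for $t<0$. Since $d\Phi=0$ outside $\overline Q$, it also vanishes for $x\notin\overline\Omega$ and for $t>T$. So $\Phi|_{\partial Q}=0$, and $\Phi\in W^{2,\infty}(Q)$.

By gauge invariance we may now assume $\mathcal A=0$. Use (2), (3) and (7) with $m=q$. On $J$ we have $a_1a_2=\chi(x-t\omega)^2$. Take $y$ to be good and a Lebesgue point of all the functions $\int_{t_1}^{t_2}(1_Qq)(t,\cdot+t\omega)\,dt$ with rational $t_1,t_2$. Since $q$ is bounded, the same limits give $\int_{t_-}^{t_+}q(t,y+t\omega)\,dt=0$. Hence $\widehat{1_Qq}$ vanishes for $|\tau|<|\xi|$, and $q=0$. ∎

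## 4. Geometry

From now on everything is smooth. Embed $M$ in a closed Riemannian manifold $\widetilde M$ of the same dimension, and extend the coefficients to $\mathbb R\times\widetilde M$.

**Proof of Proposition 3.** Let $M=\overline\Omega$ and $x\in M$. By Sard's theorem, for almost every $\omega$ the half-line $x-\tau\omega$, $\tau>0$, meets $\partial\Omega$ only transversally. If it starts into $\Omega$, its first boundary point $y$ gives a segment satisfying (V1), with $\nu(y)\cdot\omega<0$.

In case 1, take such an $\omega$ so close to $\omega_0$ that $\{\nu\cdot\omega\le0\}\subset\Gamma$. For $x\notin\Gamma$ the half-line starts into $\Omega$, and $y\in\Gamma$. In case 2, transversality shows that the same $y$ serves all points of $M$ near $x$, and compactness finishes the proof.

In cases 3 and 4, let $x\notin\Gamma$. Choose a smooth proper function $f:\Gamma\to[0,\infty)$, with $f=0$ in case 4. Let $y$ minimize $f+\operatorname{dist}(\cdot,x)$ on $\Gamma$. Any shortest path $\gamma$ from $y$ to $x$ is a geodesic satisfying (V1). This follows from strict convexity in case 3, and from $y$ being a nearest boundary point in case 4.

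By the first variation formula, the tangential part of the inward unit vector $\dot\gamma(0)$ is the gradient of $f$. So $\gamma$ is unique.

The second variation of $f(\gamma(0))+\text{length}(\gamma)$ is a nonnegative form on normal fields $Y$ with $Y(\ell)=0$. It is the index form plus a quadratic form in $Y(0)$. A pair of conjugate points would give a nonzero Jacobi field between them. Its extension $Y$ by zero has second variation zero, so it lies in the kernel of the form. Then $Y$ is a smooth Jacobi field on $[0,\ell]$ with $Y(0)=0$, and the natural boundary condition gives $Y'(0)=0$. This contradiction proves (V2). ∎

A **phase at $x_0\in M$** consists of the following:

- a geodesic $\gamma:[0,\ell]\to M$ from $\Gamma$ to $x_0$ satisfying (V1), where for $x_0\in\Gamma$ we take $\ell=0$ and $\dot\gamma(0)$ strictly inward;
- a neighbourhood $\mathcal U$ of $\gamma$ in $\widetilde M$;
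- a function $r$ on $M\cup\mathcal U$ that is 1-Lipschitz on $M$ and smooth on $\mathcal U$, with $|\nabla r|=1$ on $\mathcal U$, $r(\gamma(\tau))=\tau$ and $\nabla r(\gamma(\tau))=\dot\gamma(\tau)$.

Note that $\ell\le\operatorname{diam}M$.

**Lemma 5.** *If $x_0$ is visible, there are $n+1$ phases at $x_0$ whose vectors $\partial_t+\nabla r(x_0)$ are linearly independent.*

*Proof.* Take $\gamma$ from the definition of visibility, or a trivial inward geodesic if $x_0\in\Gamma$. Extend it slightly, keeping it free of conjugate points, and fix a small $\delta>0$. For $z$ near $\gamma(-\delta)$, the branch of $\exp_z^{-1}$ along $\gamma$ is defined on a fixed neighbourhood $\mathcal U_0$ of $\gamma([0,\ell])$. There $r_z=|\exp_z^{-1}|$ is smooth, with $|\nabla r_z|=1$.

Each subsegment of $\gamma$ is the unique shortest path between its endpoints. By Arzelà–Ascoli, there is a smaller neighbourhood $\mathcal U$ such that all shortest paths in $M$ between points of $\mathcal U\cap M$ stay in $\mathcal U_0$. So $r_z$ is 1-Lipschitz on $\mathcal U\cap M$, and it has a 1-Lipschitz extension to $M$.

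Take $z=\exp_{x_0}(-(\ell+\delta)\omega)$, with $\omega$ a unit vector near $\dot\gamma(\ell)$. By transversality, the integral curve of $\nabla r_z$ through $x_0$ enters $M$ through $\Gamma$ and satisfies (V1). After subtracting a constant, $r_z$ is a phase with $\nabla r_z(x_0)=\omega$. Finally, an open piece of the unit sphere lies in no affine hyperplane. ∎

## 5. Reduction of Theorem 2 to a local statement

Call $u\in C^\infty(\overline Q)$ **admissible** if
$$P_2u=0,\qquad u(0)=0,\qquad u=0\ \text{ on }[0,T]\times(\partial M\setminus\Gamma).$$
If $T>\operatorname{diam}M$, we also require that $u$ vanish near $t=0$. Let $u^\sharp\in u+\mathcal E$ solve $P_1u^\sharp=0$ with the same Cauchy data as $u$ at $t=0$.

**Proposition 6.** *Assume the first two sentences of Theorem 2. Suppose that every admissible $u$ satisfies*
$$u^\sharp=u,\qquad(\partial_t+A_0^{(1)})u^\sharp=(\partial_t+A_0^{(2)})u\qquad\text{at }t=T.\tag{8}$$
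*Put $\Psi=-\int_t^TA_0\,d\tau$. Then $q=0$, $\mathcal A=d\Psi$ and $\Psi|_\Sigma=0$ near $\{T\}\times M$.*

**Proof of Theorem 2, assuming Proposition 6.** Let $v_2$ be a smooth solution of $P_2^tv_2=0$ that vanishes at $t=T$ and on $[0,T]\times(\partial M\setminus\Gamma)$. In case (b), assume that it vanishes near $t=T$. Let $v_1\in v_2+\mathcal E$ solve $P_1^tv_1=0$ with the same Cauchy data at $T$. For $\phi,\psi\in C_c^\infty(M^\circ)$, Green's formula gives
$$\int_M\big(\psi v_j-\phi(\partial_t-A_0^{(j)})v_j\big)\big|_{t=0}=-\int_Mu_j(T)\,\partial_tv_2(T)-\int_\Sigma v_2\,\partial_\nu u_j .$$
The right side does not depend on $j$. So neither do $v_j(0)$ and $(\partial_t-A_0^{(j)})v_j(0)$.

Let $\iota(t,x)=(T-t,x)$. We have just verified (8) for the coefficients $(-\iota^*\mathcal A^{(j)},\iota^*q_j)$. Proposition 6 shows that
$$q=0,\qquad\mathcal A=d\Phi,\qquad\Phi|_\Sigma=0\tag{9}$$
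on some interval $[0,t_1]$ with $t_1>0$. Take $t_1$ maximal.

Suppose that $t_1<T$ in case (a), or that $t_1<T-\operatorname{diam}M$ in case (b). On $[0,t_1]$ we have $u_1=e^\Phi u_2$. Let $\Phi_1=\theta(t)\Phi(t_1,x)$, where $\theta$ is smooth, $\theta(t_1)=1$ and $\theta(T)=0$. This function vanishes on $\Sigma$ and near $[0,T]\times(\partial M\setminus\Gamma)$.

Replace $\mathcal A^{(1)}$ by $\mathcal A^{(1)}+d\Phi_1$, and $u_1$ by $e^{-\Phi_1}u_1$. The measurements do not change. The data $(u_j,(\partial_t+A_0^{(j)})u_j)$ at $t_1$ now agree, and by (F1) they range over all of $H_0^1\times L^2$. So the hypotheses hold on $[t_1,T]$, and the first part of the proof extends (9) beyond $t_1$. This contradicts maximality.

Finally, in case (a), $e^{\Phi(T)}u_2(T)=u_2(T)$ for all solutions, so $e^{\Phi(T)}=1$. Since $M$ is connected and $\Phi(T)$ vanishes on $\partial M$, we get $\Phi(T)=0$. ∎

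By compactness, it suffices to prove Proposition 6 near each point $p=(T,x_0)$. This occupies Sections 6–8.

## 6. First-arrival waves

Fix a phase $r$ at $x_0$, and put $s_0=T-\ell$ and $L=\partial_t+\nabla r$.

Call $x_0$ **reflecting** if $x_0\in\partial M\setminus\Gamma$. In that case $\partial_\nu r(x_0)>0$. Let $r'$ be the solution of $|\nabla r'|=1$ near $x_0$ with $r'=r$ and $\partial_\nu r'=-\partial_\nu r$ on $\partial M$. Put
$$L'=\partial_t+\nabla r',\qquad\rho=r'-r .$$
In $M$, near $x_0$, the function $\rho$ is comparable to $\operatorname{dist}(\cdot,\partial M)$.

If $\langle d\varphi,d\varphi\rangle=0$, then
$$P_j\big(f\,h(\varphi)\big)=h(\varphi)P_jf+h'(\varphi)\mathcal T_j^\varphi f,\qquad\mathcal T^\varphi_jf=2\langle d\varphi,df+f\mathcal A^{(j)}\rangle+f\Box\varphi.\tag{10}$$
For $\varphi=t-r$ this operator is $\mathcal T_j=2L+2\mathcal A^{(j)}(L)+\Delta r$. Define $\mathcal T_j'$ likewise from $r'$. Let $H$ be the Heaviside function.

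**Lemma 7.** *There are an open interval $I\ni s_0$, a neighbourhood $O$ of $p$ in $\overline Q$, and functions*
$$U_s=b_sH(t-r-s)-b'_sH(t-r'-s)\quad\text{on }O,\qquad s\in I,$$
*with the following properties. The primed terms occur only if $x_0$ is reflecting.*

1. *The functions $b_s,b'_s$ are smooth in $(s,t,x)$. In the reflecting case they agree on $\Sigma\cap O$.*
2. *The functions $a=b_s|_{s=t-r}$ and $a'=b'_s|_{s=t-r'}$ do not vanish, and $\mathcal T_2a=\mathcal T_2'a'=0$.*
3. *For each $h\in C_c^\infty(I)$ there is an admissible $u_h$ equal to $\int h(s)U_s\,ds$ on $O$. Both $u_h$ and $u_h^\sharp$ vanish in $\{t-r<\inf\operatorname{supp}h\}$.*

*Proof.* We use the classical progressing wave expansion. Let $B(t,x,\sigma)$ be smooth, and put $a_k=\partial_\sigma^kB|_{\sigma=0}$. Suppose that
$$\mathcal T_2^\varphi a_0=0,\qquad\mathcal T_2^\varphi a_{k+1}=-P_2a_k\quad(k\ge0).$$
By (10), $P_2[B(t,x,\varphi-s)H(\varphi-s)]$ is then smooth in $(s,t,x)$.

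These conditions are ordinary differential equations along $\operatorname{grad}\varphi$. By Borel's lemma, such a $B$ exists with prescribed values on a transversal hypersurface, and with support in the flow-out of a small neighbourhood of the support of those values. The prescribed values are matched exactly by adding a function flat at $\sigma=0$.

*Incident wave.* Take $\varphi=t-r$. Choose $B$ supported in a thin tube about the slightly extended ray $\tau\mapsto(s_0+\tau,\gamma(\tau))$, with $a_0\neq0$ on the ray. The ends of the tube lie outside $\overline Q$, so the wave extends by zero. Call it $U_s^{\rm in}$.

*Reflected wave.* If $x_0$ is reflecting, let $U_s^{\rm ref}$ have phase $t-r'$ and an amplitude equal to $B$ on $\mathbb R\times\partial M$ near $p$. Locally the reflected ray meets $\overline Q$ only at $p$, so this wave also extends by zero. Otherwise put $U_s^{\rm ref}=0$.

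*Initial condition.* If $s_0>0$, both waves vanish near $\{0\}\times M$. In this case put $M^+=M$ and $U_s^-=0$.

If $s_0\le0$, the ray crosses $t=0$ at $\gamma(-s_0)$. For $s_0<0$ this is an interior point, and we put $M^+=M$. For $s_0=0$ we enlarge $M$ slightly near $\gamma(0)$ to a smooth $M^+\subset M\cup\mathcal U$, so that $\gamma(0)$ is interior and $\partial M\setminus\Gamma\subset\partial M^+$. The function $r$ remains 1-Lipschitz for the path metric of $M^+$.

In both of these cases, let $U_s^-$ have phase $-t-r$ and an amplitude equal to $B$ at $t=0$. Let $\theta(t)$ equal $1$ for $t\le\delta$ and $0$ for $t\ge2\delta$, where $2\delta<T$. For small $\delta$ and a thin tube, $\theta U_s^-$ is supported away from $\partial M^+$ when $t\geq0$. On its support, $t-r\ge s+2t$.

*Correction.* The function $\widetilde U_s=U_s^{\rm in}-U_s^{\rm ref}-\theta U_s^-$ vanishes at $t=0$, on $[0,T]\times(\partial M\setminus\Gamma)$, and where $t-r<s$. Moreover,
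$$P_2\widetilde U_s=F_s+F_s^*,\qquad F_s^*=-[P_2,\theta]U^-_s.$$
Here $F_s$ is smooth in $(s,t,x)$ and supported in $\{t-r\ge s\}$, while $F_s^*$ is supported in $\{t-r\ge s+2\delta\}$. Both vanish near $\{0\}\times\partial M^+$.

On $M^+$, solve $P_2R_s=-F_s$ and $P_2R^*=-\int h(s)F_s^*\,ds$ with zero initial and Dirichlet data. Integration against $h$ makes the progressing waves smooth. By (F3),
$$u_h=\int h(s)(\widetilde U_s+R_s)\,ds+R^*$$
restricts to an admissible solution on $M$. By (F4), $u_h$ and $u_h^\sharp$ vanish where claimed, and $R_s=0$ for $t-r\le s$.

If $I\subset(s_0-\delta,s_0+\delta)$ and $O\subset\{t-r<s_0+\delta\}$, then $R^*=0$ on $O$, again by (F4). Absorb $R_s$ into $b_s$ and shrink $O$. ∎

## 7. Proposition 6 at non-reflecting points

### Tools in a small cone

This subsection applies to every $x_0$. For small $\varepsilon>0$ let
$$D=\{(t,x):T-\varepsilon+\operatorname{dist}(x,x_0)<t\le T\}\subset O,\qquad I_\varepsilon=(s_0-\varepsilon,s_0+\varepsilon).$$
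Put
$$\alpha=t-r-s,\quad N_s=D\cap\{\alpha=0\},\qquad\beta=s+r'-t,\quad N'_s=D\cap\{\beta=0\}.$$
We integrate over these graphs using the volume form of $M$. Then
$$\int_{I_\varepsilon}\int_{N_s}f\,ds=\int_Df=\int_{I_\varepsilon}\int_{N'_s}f\,ds.\tag{11}$$
Constants below do not depend on $\varepsilon$ or $s$.

Call a function **regular** if it is the sum of a smooth function and some $z\in\mathcal E$ with $P_1z\in L^2$. Every regular $z$ satisfies
$$\int_{N_s}\big(|z|^2+|\nabla z+z_t\nabla r|^2\big)\le C\int_{D\cap\{\alpha>0\}}|P_1z|^2+C\int_{D\cap\{\alpha>0,\,t=T\}}\big(|z|^2+|\nabla_{t,x}z|^2\big).\tag{12}$$
Here we assume that $z=0$ on $\Sigma\cap D$.

For smooth $z$ this is the backward energy estimate in $D\cap\{\alpha>0\}$. The left side is the flux through $N_s$, the flux through the cone has the same sign, and there is no flux through $\Sigma$. The general case follows by approximating the source and final data by test functions. This approximation also gives every regular function an $H^1$ trace on $N_s$.

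The left side of (12) controls $\|Lz\|^2_{L^2(N_s)}$. The same statements hold for $N_s'$ and the region $\{\beta<0\}$. By approximation, (10) also gives, for regular $z$ and in the interior of $D$,
$$P_1(zH(\alpha))=H(\alpha)P_1z+(\mathcal T_1z)\,\delta(\alpha).\tag{13}$$

For $\eta\in C_c^\infty(D\cap Q)$, let $v_\eta$ be the forward Dirichlet solution of $P_1^tv_\eta=\eta$ with zero initial data. It is smooth and supported in a compact subset of $D$, and $\|v_\eta\|_{H^1(Q)}\le C\|\eta\|_{L^2}$.

Consider a source $\mathfrak f=f_0+f_1\delta(\alpha)+f_2\delta(\beta)$ with square integrable densities. Define its backward solution $G\mathfrak f\in L^2(D)$ by
$$\int_D(G\mathfrak f)\,\eta=\mathfrak f(v_\eta).$$
This is well defined by the trace theorem, and $P_1G\mathfrak f=\mathfrak f$ in $D\cap Q$. By (F4), the restriction of $G\mathfrak f$ to $\{\alpha>0\}$ depends only on the restriction of $\mathfrak f$ to that set. By (F2), $GP_1z=z$ for finite-energy Dirichlet solutions with zero Cauchy data on $D\cap\{t=T\}$.

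**Lemma 8.** *Let $\mathfrak f_s$, $s\in I_\varepsilon$, be such sources, with densities that are jointly square integrable. Suppose that for every $h\in C_c^\infty(I_\varepsilon)$, the function $G\int h(s)\mathfrak f_s\,ds$ vanishes in $\{t-r<\inf\operatorname{supp}h\}$. Then $G\mathfrak f_s=0$ in $\{\alpha<0\}$ for almost every $s$.*

*Proof.* If $\operatorname{supp}\eta\subset\{t-r<\sigma\}$, the hypothesis gives $\mathfrak f_s(v_\eta)=0$ for almost every $s>\sigma$. Apply this to all rational $\sigma$ and, for each of them, to a countable $L^2$-dense family of such $\eta$. ∎

### The argument when $x_0\in M^\circ\cup\Gamma$

Let $m_2$ be the smooth solution of $P_2m_2=0$ on $\mathbb R\times\widetilde M$ with Cauchy data $(1,0)$ at $T$. We work in a slab near $t=T$ on which $m_2\neq0$. Let $m_1\in m_2+\mathcal E$ solve $P_1m_1=0$ with data $(1,A_0(T))$ at $T$. Put
$$\chi=m_1/m_2,\qquad Z=2m_2(d\chi-\chi\mathcal A)\in L^2 .$$
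The product rule reads
$$P_j(m_jf)=m_j\Box f+2\langle dm_j+m_j\mathcal A^{(j)},df\rangle.$$
Take $f=u_h/m_2$ and eliminate $\Box f$ using $P_2u_h=0$. This gives $P_1(m_1f)=\langle Z,df\rangle$.

The function $w=\chi u_h-u_h^\sharp$ has finite energy and vanishes on $\Sigma$. By (8) and the choice of $m_1$, it has zero Cauchy data at $T$. It also vanishes in $\{t-r<\inf\operatorname{supp}h\}$. In $D$ we have $P_1w=\int h(s)\mathfrak f_s\,ds$, where
$$\mathfrak f_s=\frac a{m_2}Z(L)\,\delta(\alpha)+\langle Z,d(b_s/m_2)\rangle H(\alpha).$$
By Lemma 8, $G\mathfrak f_s=0$ in $\{\alpha<0\}$ for almost every $s$.

Let $z_s\in\mathcal E$ have zero Cauchy data at $T$ and solve $P_1z_s=1_D\langle Z,d(b_s/m_2)\rangle$. Then $G\mathfrak f_s=z_s$ in $\{\alpha>0\}$, and so $G\mathfrak f_s=z_sH(\alpha)$. Comparing singular parts in (13) yields
$$\mathcal T_1z_s=\frac a{m_2}Z(L)\quad\text{on }N_s .$$
Hence (12) gives $\int_{N_s}|Z(L)|^2\le C\int_D|Z|^2$. Integrating in $s$ and using (11),
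$$\int_D|Z(L)|^2\le C\varepsilon\int_D|Z|^2 .$$

The form $Z$ does not depend on the phase. Summing over the $n+1$ phases of Lemma 5 gives $\|Z\|_{L^2(D)}^2\le C\varepsilon\|Z\|_{L^2(D)}^2$. So $Z=0$ in $D$ for small $\varepsilon$.

Now $d\chi=\chi\mathcal A$ and $\chi(T)=1$ imply $\chi=e^\Psi$ and $\mathcal A=d\Psi$ in $D$. Since $\chi=1$ on $\Sigma$, continuity in $t$ gives $\Psi=0$ on $\Sigma\cap D$. Finally,
$$0=P_1(e^\Psi m_2)=e^\Psi(P_2-q)m_2=-e^\Psi q\,m_2 ,$$
so $q=0$ in $D$.

## 8. Proposition 6 at reflecting points

Let $x_0\in\partial M\setminus\Gamma$. Near $p$ we have $\mathcal A=0$ and $\Psi=0$, so we need only prove that $q=0$. By Lemma 7,
$$\mathcal T_1f=2aL(f/a),\qquad\mathcal T_1'f=2a'L'(f/a').$$
The incident and reflected fronts bound the wedge
$$W_s=D\cap\{\alpha>0,\ \beta>0\},\qquad\text{where }\alpha+\beta=\rho .$$

The usual energy estimate in $W_s$ would lose a derivative of $q$ on $N_s'$. We use instead a multiplier close to the Lorentz boost that preserves the wedge. Its fluxes involve only derivatives along the rays. The exact factor $1-\rho$ below is essential, because the leading terms will cancel.

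**Lemma 9.** *Let $\varepsilon$ be sufficiently small and $\lambda$ sufficiently large, independently of each other, and put $\varpi=e^{\lambda(t-T)}$. If $y$ is regular and has zero Cauchy data on $W_s\cap\{t=T\}$, then*
$$\int_{N_s}\varpi\rho\,|L(y/a)|^2\le\int_{N'_s}\varpi\rho(1-\rho)\,|L'(y/a')|^2+\frac C\lambda\int_{W_s}\varpi\rho\,|P_1y|^2,$$
*with $C$ independent of $\varepsilon$, $\lambda$ and $s$.*

*Proof.* It suffices to prove the inequality for smooth $y$, with the energy of $y$ on $W_s\cap\{t=T\}$, times a constant, added on the right. The lemma then follows by the approximation described after (12).

*Normalization.* Since $a=a'$ on $\Sigma$, the quotient $(a'-a)/\rho$ is smooth. Put
$$\mu=a+\alpha\frac{a'-a}\rho=a'-\beta\frac{a'-a}{\rho},\qquad v=y/\mu,\qquad f=\mu^{-1}P_1y.$$
For small $\varepsilon$, $\mu$ is bounded away from zero. It equals $a$ on $N_s$ and $a'$ on $N_s'$. We have
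$$\Box v+\langle\xi,dv\rangle+cv=f,\qquad\xi=2(d\mu/\mu+\mathcal A^{(1)}),$$
with $c$ bounded. Since $L\alpha=L'\beta=0$, the transport equations give
$$\xi(L)+\Delta r=O(\alpha),\qquad\xi(L')+\Delta r'=O(\beta).\tag{14}$$

*Energy currents.* We have $\operatorname{grad}\alpha=L$, $\operatorname{grad}\beta=-L'$ and $k:=\langle L,L'\rangle>0$ near $p$. Choose a smooth frame $E_i$ of $\{L,L'\}^\perp$ with $\langle E_i,E_j\rangle=-\delta_{ij}$, and write $|Ev|^2=\sum|E_iv|^2$. For covectors,
$$\langle\xi,\zeta\rangle=k^{-1}\big(\xi(L)\zeta(L')+\xi(L')\zeta(L)\big)-\sum_i\xi(E_i)\zeta(E_i).\tag{15}$$
For a real vector field $X$, let
$$\mathcal J_X=\operatorname{Re}(\overline{Xv}\operatorname{grad}v)-\tfrac12\langle dv,d\bar v\rangle X.$$
Then $\langle\mathcal J_X,Y\rangle$ is symmetric in $X,Y$, and nonnegative when both are future causal. Also
$$\langle\mathcal J_L,L\rangle=|Lv|^2,\qquad\langle\mathcal J_L,L'\rangle=\tfrac k2|Ev|^2,\qquad\langle\mathcal J_L,\partial_t\rangle=\tfrac12|\nabla v+v_t\nabla r|^2\asymp|Lv|^2+|Ev|^2 .$$
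Differentiating,
$$\operatorname{div}\mathcal J_L=\operatorname{Re}(\Box v\,\overline{Lv})-\nabla^2r(\nabla v,\nabla\bar v)-\tfrac12\Delta r\,\langle dv,d\bar v\rangle .$$
Since $\nabla^2r(\nabla r,\cdot)=0$, the Hessian term is $O(|Lv|^2+|Ev|^2)$. By (15), the terms containing $L'v$ add up to
$$-k^{-1}\operatorname{Re}\big[(\xi(L)+\Delta r)\,L'v\,\overline{Lv}\big].$$
Thus (14) gives, in $W_s$,
$$|\operatorname{div}\mathcal J_L|\le C\big(|Lv|^2+|Ev|^2+\alpha|Lv||L'v|+(|f|+|v|)|Lv|\big).\tag{16}$$
The corresponding statements hold with $(L,r,\alpha)$ and $(L',r',\beta)$ interchanged.

*The multiplier.* Assume $\rho\le\frac12$ in $D$, and set
$$X=\beta L+\alpha(1-\alpha)L',\qquad\mathsf e=\beta|Lv|^2+\alpha|L'v|^2+\rho|Ev|^2 .$$
Then $\langle\mathcal J_X,\partial_t\rangle\ge c_0\mathsf e$ in $W_s$ for some $c_0>0$. The derivatives of the coefficients of $X$ contribute
$$\big(-1+(1-2\alpha)\big)\langle\mathcal J_L,L'\rangle=-\alpha k|Ev|^2$$
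to $\operatorname{div}\mathcal J_X$. Using (16) and $\beta|Lv|+\alpha|L'v|\le\sqrt{\rho\,\mathsf e}$, we obtain
$$|\operatorname{div}\mathcal J_X|\le C\mathsf e+C(|f|+|v|)\sqrt{\rho\,\mathsf e}.$$
Since $L'\alpha=k$, for small $\varepsilon$ we also have
$$\operatorname{div}(\alpha|v|^2L')\ge\tfrac k2|v|^2-C\mathsf e .$$
Put $\mathcal I=\varpi(\mathcal J_X+\alpha|v|^2L')$. For large $\lambda$, Young's inequality gives
$$\operatorname{div}\mathcal I\ge\varpi\Big((c_0\lambda-C)\mathsf e+\tfrac k2|v|^2-C(|f|+|v|)\sqrt{\rho\,\mathsf e}\Big)\ge-\frac C\lambda\varpi\rho|f|^2 .$$

Integrate over $W_s$. This is the region between two Lipschitz graphs over $M$. It has no face on $\Sigma$, because $\rho=0$ there.

The lower boundary consists of $N_s$, with future-directed flux $\varpi\rho|Lv|^2$, and part of the cone, with nonnegative flux. The upper boundary consists of $N_s'$, with flux $\varpi\rho(1-\rho)|L'v|^2$, and part of $\{t=T\}$. The divergence theorem gives the claim. ∎

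### Completion of the proof of Proposition 6

Apply Lemma 7 with $h'$ in place of $h$. On $O$ we have $u_{h'}=\int h(s)(-\partial_sU_s)\,ds$, and
$$-\partial_sU_s=a\,\delta(\alpha)-a'\delta(\beta)+K_s,\qquad K_s=-\partial_sb_s\,H(\alpha)+\partial_sb'_s\,H(-\beta).$$
Since $b_s=b_s'$ on $\Sigma$,
$$|K_s|\le C\ \text{ in }W_s,\qquad|K_s|\le C\rho\ \text{ in }D\cap\{\beta<0\}.\tag{17}$$

By (8), $w=u_{h'}^\sharp-u_{h'}\in\mathcal E$ has zero Cauchy data on $D\cap\{t=T\}$. It solves $P_1w=q\,u_{h'}$ in $D$. So Lemma 8 applies to $\mathfrak f_s=-q\,\partial_sU_s$, and for almost every $s$,
$$G\mathfrak f_s=0\quad\text{in }\{\alpha<0\}.\tag{18}$$

We next compute $G\mathfrak f_s$ in $\{\alpha>0\}$. Let $j$ be the smooth solution near $p$ of
$$2L'(j/a')=q,\qquad j|_{t=T}=0.$$
Let $z_s\in\mathcal E$ solve
$$P_1z_s=1_D\,qK_s-1_{W_s}P_1j,\qquad z_s(T)=0,\qquad\partial_tz_s(T)=-(1_{W_s}\partial_tj)(T).$$
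By (10),
$$P_1(jH(\beta))=H(\beta)P_1j-qa'\delta(\beta).$$
Therefore $z_s+jH(\beta)$ solves $P_1(\cdot)=\mathfrak f_s$ in $D\cap\{\alpha>0\}$, with zero Cauchy data at $T$. In this set the support of $jH(\beta)$ does not meet $\Sigma$.

Apply Green's formula against $v_\eta$, where $\operatorname{supp}\eta\subset\{\alpha>0\}$. There is no contribution from $N_s'\cap\{t=T\}$, since $j=0$ there. We get
$$G\mathfrak f_s=z_s+jH(\beta)\quad\text{in }\{\alpha>0\}.\tag{19}$$

Put $y=z_s+j$. It is regular, has zero Cauchy data on $W_s\cap\{t=T\}$, and satisfies $P_1y=qK_s$ in $W_s$. Near interior points of $N_s$, (18) and (19) say that $G\mathfrak f_s=yH(\alpha)$. By (13) and the definition of $j$,
$$2L(y/a)=q\ \text{ on }N_s,\qquad2L'(y/a')=q+\zeta_s\ \text{ on }N_s',$$
where $\zeta_s=2L'(z_s/a')$.

In $D\cap\{\beta<0\}$, the function $z_s$ has source $qK_s$ and zero final data. So (12) for $N_s'$ and (17) give
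$$\int_{N'_s}|\zeta_s|^2\le C\int_D\rho^2|q|^2 .$$
Now apply Lemma 9 and the elementary inequality
$$\rho(1-\rho)|q+\zeta_s|^2\le(\rho-\tfrac12\rho^2)|q|^2+3|\zeta_s|^2.$$
For almost every $s$ we obtain
$$\int_{N_s}\varpi\rho|q|^2\le\int_{N'_s}\varpi(\rho-\tfrac12\rho^2)|q|^2+C\int_D\rho^2|q|^2+\frac C\lambda\int_{W_s}\varpi\rho|q|^2 .$$

Integrate over $s\in I_\varepsilon$. By (11), the terms $\int_D\varpi\rho|q|^2$ cancel exactly. A point $(t,x)\in D$ belongs to $W_s$ for a set of $s$ of measure $\rho(x)$. Hence
$$\frac12\int_D\varpi\rho^2|q|^2\le C\Big(\varepsilon+\frac1\lambda\Big)\int_D\rho^2|q|^2 .$$
Choose $\lambda=1/\varepsilon$, so that $\varpi\ge e^{-1}$ in $D$. For small $\varepsilon$ this forces $q=0$ in $D$. This proves Proposition 6, and with it Theorem 2. ∎

## 9. Proof of Corollary 4

We use the following consequence of Tataru's unique continuation theorem [17]; see also [14]. A finite-energy Dirichlet solution of $\Box z=0$ vanishes identically if $\partial_\nu z=0$ on $\Gamma_{\rm in}$ during a time interval longer than $2\operatorname{diam}M$.

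For $t\le0$ both operators equal $\Box$. So each Dirichlet input produces the same Cauchy data at $t=0$ for $j=1,2$.

These data are dense in $H_0^1\times L^2$. Indeed, by Green's formula, a functional annihilating them corresponds to a free Dirichlet wave with data in $L^2\times H^{-1}$ whose normal derivative vanishes on $(-T_0,0)\times\Gamma_{\rm in}$. Mollifying in time and applying unique continuation shows that this wave is zero.

By (F3), the Neumann traces on $(0,T)\times\Gamma$ therefore agree for all initial data. Theorem 2(b) applies. ∎

## References

1. S. Alexakis, A. Feizmohammadi, L. Oksanen, *Lorentzian Calderón problem under curvature bounds*, Invent. Math. 229 (2022).
2. M. Bellassoued, I. Rassas, *Stability estimate in the determination of a time-dependent coefficient for hyperbolic equation by partial Dirichlet-to-Neumann map*, Appl. Anal. 98 (2019).
3. G. Eskin, *Inverse hyperbolic problems with time-dependent coefficients*, Comm. PDE 32 (2007).
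4. A. Feizmohammadi, J. Ilmavirta, Y. Kian, L. Oksanen, *Recovery of time dependent coefficients from boundary data for hyperbolic equations*, arXiv:1901.04211.
5. S. Filippas, L. Oksanen, *Stability for a formally determined Lorentzian inverse problem*, arXiv:2610.10413.
6. G. Hu, Y. Kian, *Determination of singular time-dependent coefficients for wave equations from full and partial data*, arXiv:1706.07212.
7. Y. Kian, *Recovery of time-dependent damping coefficients and potentials appearing in wave equations from partial data*, arXiv:1603.09600.
8. Y. Kian, *Unique determination of a time-dependent potential for wave equations from partial data*, Ann. Inst. H. Poincaré C 34 (2017).
9. Y. Kian, L. Oksanen, *Recovery of time-dependent coefficient on Riemannian manifold for hyperbolic equations*, arXiv:1606.07243.
10. V. P. Krishnan, Rakesh, S. Senapati, *Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients*, arXiv:2010.11726.
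11. V. P. Krishnan, M. Vashisth, *An inverse problem for the relativistic Schrödinger equation with partial boundary data*, Appl. Anal. 99 (2020), arXiv:1801.04866.
12. N. Kumar, P. Kumar, T. Sarkar, *Stability in the determination of the coefficients for coupled relativistic Schrödinger system*, arXiv:2610.15013.
13. I. Lasiecka, J.-L. Lions, R. Triggiani, *Nonhomogeneous boundary value problems for second order hyperbolic operators*, J. Math. Pures Appl. 65 (1986).
14. C. Laurent, M. Léautaud, *Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves*, J. Eur. Math. Soc. 21 (2019).
15. B. Liu, T. Saksala, L. Yan, *Partial data inverse problem for hyperbolic equation with time-dependent damping coefficient and potential*, arXiv:2306.10442.
16. S. Senapati, *Stability estimates for the relativistic Schrödinger equation from partial boundary data*, Inverse Problems 37 (2021).
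17. D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. PDE 20 (1995).
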